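\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{quest}[thm]{Question}
\newtheorem*{keyex*}{Key Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pr}{pr}

\title{Self-similar branch groups\\ and\\ stable commutator length}
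\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A branch group is a group of automorphisms of a rooted tree that
virtually splits as a direct product along each level. It has been an
open question whether stable commutator length vanishes on all such
groups. We give a negative answer, which holds even for just infinite
regular branch groups generated by a finite automaton.

More precisely, we embed each finitely generated perfect
group~$H \leq \GL_n(\Q)$ into such a group~$G$ so that stable
commutator length is preserved and the restriction
$H^2_b(G;\R) \to H^2_b(H;\R)$ is an isometric isomorphism. It follows
that the second bounded cohomology of a regular branch automaton group
can have any finite dimension. We also obtain an example whose bounded
cohomology is infinite-dimensional in every degree at least two.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
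\section{Introduction}

A \emph{branch group} is a level-transitive group~$G$ of automorphisms
of a locally finite rooted tree with the following property: for each
level, the elements that are supported below a single vertex of this
level generate a subgroup of finite index~\cite{BGS}. The best known
examples, such as the first Grigorchuk group, have two further
properties. They are \emph{automaton groups}, so that a finite
recursion describes them completely, and they are \emph{regular
branch}, so that one subgroup of finite index reappears below every
vertex (Section~\ref{subsec:trees}).

The \emph{commutator length}~$\cl_G(g)$ of~$g \in [G,G]$ is the least
number of commutators with product~$g$. Its growth along powers is
measured by the \emph{stable commutator length}
\[ \scl_G(g) := \lim_{j\to\infty} \frac{\cl_G(g^j)}{j}. \]
By Bavard duality~\cite{Bavard,Calegari}, this function vanishes on a
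perfect group if and only if the space~$Q^h(G)$ of homogeneous
quasimorphisms is zero. For perfect groups, $Q^h(G)$ is a subspace of
the second bounded cohomology~$H^2_b(G;\R)$.

Many branch groups are amenable or torsion, and then $\scl$ vanishes.
In the first Grigorchuk group, commutator length is even bounded
by~$2$~\cite{BGL}. Moreover, a branch group contains arbitrarily large
families of commuting conjugate subgroups, and commuting conjugates
are behind general vanishing theorems for~$\scl$ and
for~$H^2_b$~\cite{Kotschick,FFL}. Fournier-Facio points to this
evidence and records the following as an open
question~\cite[Section~1]{FF}:

\begin{quest}\label{q:main}
  Does stable commutator length vanish on every branch group?
\end{quest}

A branch group preserves a probability measure on the boundary of the
tree. In smooth dynamics, an invariant measure can produce
quasimorphisms despite an abundance of commuting subgroups:

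\begin{keyex*}[the Ruelle invariant]
  The derivative of a compactly supported area-preserving
  diffeomorphism of the open disk lifts to a function with values in
  the universal covering group of~$\SL_2(\R)$. Integrating the
  translation number of this function over the disk gives an unbounded
  quasimorphism~\cite{Ruelle,BargeGhys,GambaudoGhys}.
\end{keyex*}

We construct branch groups that act by piecewise affine maps on a
$p$-adic cube and integrate their derivatives in the same way.
Self-similarity then allows us to show that this accounts for all of
their second bounded cohomology.

\subsection*{Branch groups with quasimorphisms}

\begin{theorem}[non-vanishing; Section~\ref{sec:examples}]\label{thm:main}
  There exist a finite alphabet~$X$ and a perfect, just infinite
  automaton group~$G \leq \Aut(X^*)$ with $G = G \wr_X \Alt(X)$ and
  the following properties:
  \begin{enumerate}
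  \item The space~$Q^h(G)$ is infinite-dimensional.
  \item Some~$g \in G$ satisfies~$\scl_G(g) = 1/12$.
  \item The space~$H^k_b(G;\R)$ is infinite-dimensional for
    every~$k \geq 2$.
  \end{enumerate}
\end{theorem}

The equation $G = G \wr_X \Alt(X)$ implies that $G$ is regular branch
over itself. The answer to Question~\ref{q:main} is therefore negative
already for regular branch automaton groups. In particular, commutator
length can be unbounded on a group of this class.

\subsection*{Prescribing second bounded cohomology}

The first two parts of Theorem~\ref{thm:main} are instances of an
exact computation:

\begin{theorem}[embedding theorem; Section~\ref{subsec:scl}]\label{thm:embed}
  Let $H \leq \GL_n(\Q)$ be finitely generated and perfect. Then there
  are a finite alphabet~$X$ and a perfect, just infinite automaton
  group~$G = G \wr_X \Alt(X)$ containing~$H$ such that:
  \begin{enumerate}
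  \item For all~$k \in \N$, the restriction
    $H^k_b(G;\R) \to H^k_b(H;\R)$ has an isometric linear right
    inverse.
  \item The restriction $H^2_b(G;\R) \to H^2_b(H;\R)$ is an isometric
    isomorphism, and the restriction $Q^h(G) \to Q^h(H)$ is an
    isomorphism.
  \item For all~$h \in H$, we have $\scl_G(h) = \scl_H(h)$.
  \end{enumerate}
\end{theorem}

In fact, we express the stable commutator length of \emph{every}
element of~$G$ in terms of fillings in~$H$ (Theorem~\ref{thm:scl}).
Applying Theorem~\ref{thm:embed} to products of symplectic groups
gives:

\begin{corollary}[finite dimensions; Section~\ref{sec:examples}]\label{cor:dim}
  For every~$r \in \N$, there is a just infinite regular branch
  automaton group~$G$ with $\dim_\R H^2_b(G;\R) = r$.
\end{corollary}

The proofs use several known constructions. The description of affine
groups by automata is due to Brunner and Sidki~\cite{BrunnerSidki}. We
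pass to a branch group by adding directed automorphisms, following
Neumann~\cite{Neumann} and Segal~\cite{Segal}. Integration of bounded
classes along a measurable cocycle is familiar from the study of
transformation groups~\cite{GambaudoGhys,BM}. The new points are that
the linear part of an affine map survives the passage to the branch
group as a cocycle, and that extensions of classes of degree~$2$ are
unique (Theorem~\ref{thm:unique}).

\subsection*{Profinite completions}

Kionke and Schesler used branch groups to show that amenability is not
a profinite invariant~\cite{KS}. Fournier-Facio proved the analogous
statement for the vanishing of~$\scl$ by iterated Dehn
filling~\cite{FF}. Our examples show that the latter phenomenon
already occurs among automaton groups:

\begin{corollary}[Grothendieck pairs; Section~\ref{sec:examples}]\label{cor:profinite}
  The group~$G$ of Theorem~\ref{thm:main} can be chosen to contain a
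  regular branch automaton group~$G_0$ such that $H^2_b(G_0;\R) = 0$
  and the inclusion induces an isomorphism of profinite completions.
\end{corollary}

\subsection*{Follow-up questions}

Our construction relies on perfect permutation groups, and the
uniqueness argument is specific to degree~$2$. This leaves the
following:

\begin{quest}
  \hfil
  \begin{enumerate}
  \item Can a regular branch automaton group on the binary tree have
    non-zero stable commutator length?
  \item For the groups constructed in Section~\ref{sec:construction},
    is the restriction from $H^3_b(G;\R)$ to $H^3_b(H;\R)$ injective?
  \item Is there a perfect regular branch automaton group whose space
    of homogeneous quasimorphisms has finite non-zero dimension?
  \end{enumerate}
\end{quest}

\subsection*{Organisation of this article}

Section~\ref{sec:prelim} fixes notation and states the results that we
quote. The groups and their linear part cocycles are constructed in
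Section~\ref{sec:construction}. Section~\ref{sec:degreetwo} contains
the proof of Theorem~\ref{thm:embed}, and Section~\ref{sec:higher}
treats higher degrees. The remaining statements follow in
Section~\ref{sec:examples} from specific choices of~$H$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

Groups act from the left, we write $[g,h] := ghg^{-1}h^{-1}$, and
$0 \in \N$. From now on, real coefficients are omitted from the
notation.

\subsection{Self-similar groups}\label{subsec:trees}

Let $X$ be a finite set with $d := |X| \geq 5$, and let $X^*$ be the
rooted tree of finite words over~$X$. The \emph{section}~$g|_v$ of
$g \in \Aut(X^*)$ at~$v \in X^*$ is the automorphism determined by
$g(vw) = g(v)\, g|_v(w)$. Sections satisfy
\begin{equation}\label{eq:sections}
  (gh)|_v = g|_{h(v)} \cdot h|_v
  \quad\text{and}\quad
  g|_{vw} = (g|_v)|_w .
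\end{equation}
Let $\iota_v(h)$ be the automorphism that maps~$vw$ to~$v\,h(w)$ and
fixes all words that do not start with~$v$. Then
\begin{equation}\label{eq:conj}
  g \cdot \iota_v(h) \cdot g^{-1}
  = \iota_{g(v)}\bigl(g|_v \cdot h \cdot (g|_v)^{-1}\bigr).
\end{equation}
We let $A := \Alt(X)$ act on~$X^*$ by permuting the first letter.

A group~$G \leq \Aut(X^*)$ is \emph{self-similar} if it contains all
sections of its elements. It is an \emph{automaton group} if it has a
finite generating set that is closed under taking sections. A
level-transitive self-similar group is \emph{regular branch} over a
subgroup~$K$ of finite index if $\iota_x(K) \leq K$ for all~$x \in X$;
such groups are branch groups. We denote the pointwise stabiliser
of~$X^j$ in~$G$ by~$\St(j)$, and we set
\[ G \wr_X A := \Bigl\{ a \cdot \prod_{x \in X} \iota_x(g_x)
   \Bigm| a \in A,\ g_x \in G \Bigr\} \leq \Aut(X^*). \]
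Let $W_0 := 1$ and $W_{j+1} := W_j \wr_X A$. The finite group~$W_j$
acts faithfully and transitively on~$X^j$, and its elements have
trivial sections on that level.

An infinite group is \emph{just infinite} if all of its proper
quotients are finite. The next lemma is
standard~\cite{Neumann,Grigorchuk}.

\begin{lemma}[normal subgroups]\label{lem:wreath}
  Let $G \leq \Aut(X^*)$ be perfect with $G = G \wr_X A$. Then, for
  all~$j \in \N$,
  \[ G = \St(j) \rtimes W_j
     \quad\text{and}\quad
     \St(j) = \prod_{v \in X^j} \iota_v(G). \]
  Every non-trivial normal subgroup of~$G$ contains some~$\St(j)$. In
  particular, $G$ is just infinite and regular branch over itself.
\end{lemma}

\begin{proof}
  The displayed equations follow by induction on~$j$. Let $N$ be a
  non-trivial normal subgroup, and choose~$g \in N$ and~$v \in X^j$
  with~$g(v) \neq v$. For~$a,b \in G$, the element
  $u := [\iota_v(a),g] \in N$ is the product of~$\iota_v(a)$ and an
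  element supported below~$g(v)$. Hence,
  $\iota_v([a,b]) = [u,\iota_v(b)] \in N$. As $G$ is perfect, we
  obtain $\iota_v(G) \leq N$. Conjugating by~$W_j$
  gives~$\St(j) \leq N$.
\end{proof}

\subsection{Bounded cohomology}

Let $C_k(G) := \R[G^k]$ be the inhomogeneous bar complex, equipped
with the $\ell^1$-norm~$|\cdot|_1$. Its completion computes
$\ell^1$-homology~$H^{\ell^1}_*(G)$. The bounded functions
$G^k \to \R$ form the dual complex, whose cohomology is~$H^*_b(G)$;
the supremum norm induces a semi-norm on~$H^*_b(G)$. In degree~$1$,
the coboundary is
\[ \delta f(g,h) = f(g) + f(h) - f(gh). \]
The identity $2f(g) = \delta f(g,g) + f(g^2)$ shows that
\begin{equation}\label{eq:primitive}
  \|f\|_\infty \leq \|\delta f\|_\infty
  \quad\text{for every \emph{bounded} function $f \colon G \to \R$.}
\end{equation}

\begin{prop}[standard properties]\label{prop:standard}
  The following hold for countable groups:
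  \begin{enumerate}
  \item Inner automorphisms act trivially on bounded cohomology, and
    restriction to a subgroup of finite index is
    injective~\cite{Monod}.
  \item Epimorphisms with amenable kernel induce isomorphisms in
    bounded cohomology~\cite{Gromov,Frigerio}.
  \item Every class $c \in H^2_b(K_1 \times \dots \times K_m)$
    satisfies $c = \sum_{i=1}^m \pr_i^*(c|_{K_i})$, where $\pr_i$ is
    the $i$-th projection~\cite{BurgerMonod,Monod}.
  \item For every non-zero~$\beta \in H^2_b(G)$, there is an
    $\alpha \in H^{\ell^1}_2(G)$ with
    $\langle \beta,\alpha\rangle = 1$~\cite{MM}.
  \end{enumerate}
\end{prop}

\subsection{Stable commutator length}\label{subsec:prelimscl}

A function $f \colon G \to \R$ is a \emph{quasimorphism} if its
\emph{defect} $D(f) := \|\delta f\|_\infty$ is finite. It is
\emph{homogeneous} if it is additive on cyclic subgroups. For every
quasimorphism~$f$, the function $g \mapsto \lim_{j \to\infty} f(g^j)/j$
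is a homogeneous quasimorphism, the \emph{homogenisation}
of~$f$~\cite{Calegari}. We extend functions on~$G$ linearly
to~$C_1(G)$.

Suppose that $G$ is perfect. Then $G$ has no non-zero homomorphism
to~$\R$, and so the map $Q^h(G) \to H^2_b(G)$,
$\varphi \mapsto [\delta\varphi]$, is injective. Furthermore, every
$b \in C_1(G)$ is a boundary, and its \emph{filling norm} is
\begin{equation}\label{eq:fill}
  \|b\|_G := \inf\bigl\{ |c|_1 \bigm| c \in C_2(G),\ \partial c = b \bigr\}
  = \sup\bigl\{ f(b) \bigm| D(f) \leq 1 \bigr\};
\end{equation}
the second equality follows from the Hahn--Banach theorem.

\begin{prop}[$\scl$ via fillings~{\cite{Bavard}\cite[Lemma~2.69]{Calegari}}]\label{prop:bavard}
  Let $G$ be a perfect group and let $g \in G$. Then
  \[ \scl_G(g) = \lim_{j \to \infty} \frac{\|g^j\|_G}{4j}. \]
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From linear groups to branch groups}\label{sec:construction}

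The construction has two steps. We place~$H$ in an automaton group~$E$
that retracts onto~$H$ in a way compatible with sections. We then
enlarge~$E$ to a branch group~$G$. The retraction extends to~$G$ as a
cocycle over the boundary of the tree.

\subsection{Setup and notation}

\begin{setup}\label{setup}
  Let $X$ be a finite set with $d := |X| \geq 5$, four of whose
  elements are named $0,1,2,3$. Let $E \leq \Aut(X^*)$ be a perfect
  automaton group, let $H \leq E$, and let $\pi \colon E \to H$ be a
  homomorphism such that:
  \begin{enumerate}
  \item The restriction of~$\pi$ to~$H$ is the identity.
  \item The kernel of~$\pi$ is amenable.
  \item We have $\pi(e|_x) = \pi(e)$ for all~$e \in E$ and
    all~$x \in X$.
  \end{enumerate}
\end{setup}

In this situation, $H$ is perfect, and $\pi(e|_v) = \pi(e)$ holds for
all~$v \in X^*$ by Equation~\eqref{eq:sections}.

\subsection{Affine groups}

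We use the affine action of Brunner and Sidki~\cite{BrunnerSidki},
with denominators allowed. An auxiliary finite group makes the affine
group perfect.

\begin{prop}[affine automata]\label{prop:affine}
  Every finitely generated perfect group $H \leq \GL_n(\Q)$
  with~$n \geq 1$ occurs in an instance of Setup~\ref{setup}.
\end{prop}

\begin{proof}
  \emph{The group.} Let $K := \Alt(5)$ act on
  $L := \{ y \in \Z^5 \mid \sum_i y_i = 0\}$ by permuting coordinates.
  The vectors~$ky - y$ with $k \in K$ and $y \in L$ generate~$L$:
  if $k$ fixes~$1$ and maps~$2$ to~$3$, then
  $k(e_1 - e_2) - (e_1 - e_2) = e_2 - e_3$, and the same argument
  gives all other differences of basis vectors.

  Put $N := 4n$ and identify~$\Z^n \otimes L$ with~$\Z^N$. The tensor
  product representation of~$H \times K$ on~$\Q^N$ is faithful,
  because no non-trivial element of~$K$ acts on~$L$ as a scalar. As
  $H$ is finitely generated, there is an~$m \geq 1$ with
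  $H \times K \leq \GL_N(\Z[1/m])$. We set
  \[ \Lambda := \sum_{h \in H} h \Z^N \subset \Z[1/m]^N
     \quad\text{and}\quad
     E := \Lambda \rtimes (H \times K). \]
  The subgroups $H$, $K$, and $\Z^N$ generate~$E$, and each of them is
  contained in~$[E,E]$. Thus, $E$ is finitely generated and perfect.
  The projection $\pi \colon E \to H$ is a retraction with virtually
  abelian kernel.

  \emph{The action.} Let $p$ be a prime that does not divide~$m$, and
  let $X := \{0,\dots,p-1\}^N$. We identify~$X^j$ with
  $\Z_p^N / p^j\Z_p^N$ via
  $x_0 \cdots x_{j-1} \mapsto \sum_i p^i x_i$. The affine action
  of~$E$ on~$\Z_p^N$ then gives a faithful action on~$X^*$.

  Let $e \in E$ be the map $y \mapsto \gamma y + b$, let $x \in X$,
  and let $x' \in X$ be the residue of~$\gamma x + b$ modulo~$p$. Then
  \[ e(x + py) = x' + p \cdot (\gamma y + b'),
     \quad\text{where}\quad
     b' := \frac{\gamma x + b - x'}{p}. \]
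  So $e|_x$ is the map $y \mapsto \gamma y + b'$. We have
  $pb' \in \Lambda$ and $b' \in \Z_p^N$, and hence
  $b' \in \Z[1/m]^N$. Therefore, $m^i b' \in \Z^N \subset \Lambda$ for
  some~$i$. Since $p$ and~$m^i$ are coprime, $b' \in \Lambda$. This
  shows that $e|_x \in E$ and $\pi(e|_x) = \pi(e)$.

  \emph{Finiteness.} Let $M$ be a power of~$m$ such that $M\gamma$
  and~$Mb$ are integral. Then $Mb'$ lies in $p^{-1}\Z^N$ and is
  $p$-adically integral, so it is integral as well. With
  $C := \max_{x,x' \in X} \|\gamma x - x'\|_\infty$, we also have
  \[ \|b'\|_\infty \leq \frac{\|b\|_\infty + C}{2}
     \leq \max\bigl(\|b\|_\infty, C\bigr). \]
  By induction, all sections of~$e$ have linear part~$\gamma$, and
  their translation parts lie in a bounded subset of~$M^{-1}\Z^N$.
  Thus, $e$ has only finitely many sections. Adding all sections to a
  finite generating set shows that $E$ is an automaton group.
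\end{proof}

\subsection{Adding directed automorphisms}

\begin{defn}[the associated branch group]\label{def:G}
  In the situation of Setup~\ref{setup}, let
  $P := \langle A, E\rangle$. For~$g \in P$, we define
  \[ \widetilde g := \prod_{j \in \N} \iota_{0^j1}(g) \in \Aut(X^*); \]
  the factors have pairwise disjoint supports. The map
  $g \mapsto \widetilde g$ is a homomorphism, whose image we denote
  by~$\widetilde P$. We set
  \[ G := \langle P, \widetilde P \rangle \leq \Aut(X^*). \]
\end{defn}

The commutator computation in the following proof goes back to
Neumann~\cite{Neumann}; see also Segal~\cite{Segal}.

\begin{prop}[branching]\label{prop:branch}
  In the situation of Definition~\ref{def:G}, the group~$G$ is a
  perfect automaton group and $G = G \wr_X A$. Hence, $G$ is just
  infinite and regular branch over itself.
\end{prop}

\begin{proof}
  The groups $A$ and~$E$ are perfect, and so $P$, $\widetilde P$,
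  and~$G$ are perfect. For all~$g \in P$, we have
  \begin{equation}\label{eq:recursion}
    \widetilde g = \iota_0(\widetilde g) \cdot \iota_1(g).
  \end{equation}
  Let $S$ be the union of~$A$ and a finite generating set of~$E$ that
  is closed under sections. By Equation~\eqref{eq:recursion}, the
  finite generating set $S \cup \widetilde S$ of~$G$ is closed under
  sections. Thus, $G$ is an automaton group. Being perfect, it acts
  on~$X$ by even permutations. Hence, $G \leq G \wr_X A$.

  For the converse, let $a := (1\;2\;3) \in A$ and let $g,h \in P$.
  Then $a \widetilde h a^{-1} = \iota_0(\widetilde h) \cdot \iota_2(h)$,
  and so
  \[ \bigl[\widetilde g, a \widetilde h a^{-1}\bigr]
     = \iota_0\bigl([\widetilde g, \widetilde h]\bigr). \]
  Because $\widetilde P$ is perfect, $\iota_0(\widetilde P) \leq G$.
  Equation~\eqref{eq:recursion} now gives $\iota_1(P) \leq G$.
  Conjugating by~$A$, we find that $G$ contains~$\iota_x(P)$
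  and~$\iota_x(\widetilde P)$ for all~$x \in X$. Therefore,
  $G \wr_X A \leq G$. The last assertion follows from
  Lemma~\ref{lem:wreath}.
\end{proof}

\subsection{The linear part}

Let $\mu$ be the uniform product measure on the boundary~$X^\N$. It is
invariant under~$\Aut(X^*)$ and has no atoms.

\begin{defn}[linear part]
  In the situation of Definition~\ref{def:G}, a point $\xi \in X^\N$
  is \emph{regular} for~$g \in G$ if $g|_v \in E$ for some prefix~$v$
  of~$\xi$. In this case, we set
  \[ \lambda(g,\xi) := \pi(g|_v) \in H. \]
\end{defn}

If $g|_v \in E$, then the sections of~$g$ at all longer prefixes lie
in~$E$ and have the same image under~$\pi$. So $\lambda(g,\cdot)$ is a
well-defined, locally constant function on an open set. For the groups
from Proposition~\ref{prop:affine}, it is the $H$-component of the
derivative of $g \colon \Z_p^N \to \Z_p^N$.

\begin{lemma}[chain rule]\label{lem:chain}
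  In the situation of Definition~\ref{def:G}, let $g,h \in G$.
  \begin{enumerate}
  \item If $\xi$ is regular for~$h$ and $h\xi$ is regular for~$g$,
    then $\xi$ is regular for~$gh$ and
    $\lambda(gh,\xi) = \lambda(g,h\xi) \cdot \lambda(h,\xi)$.
  \item All but finitely many points are regular for~$g$, and
    $\lambda(g,\cdot)$ has finite image.
  \item The proportion of words~$v \in X^j$ with $g|_v \in E$ tends
    to~$1$ for~$j \to \infty$.
  \item If $h \in H$, then $\lambda(h,\xi) = h$ for all~$\xi \in X^\N$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first part is Equation~\eqref{eq:sections} for a sufficiently
  long prefix of~$\xi$.

  By the first part, the elements that satisfy the second part are
  closed under multiplication. It thus suffices to treat the
  subgroups~$P$ and~$\widetilde P$. Let $g \in P$. All sections of~$g$
  on the first level lie in~$E$, because this holds for the elements
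  of~$A$ and of~$E$. Hence, every point is regular for~$g$, and
  $\lambda(g,\cdot)$ takes at most $d$~values. Every point other
  than~$000\cdots$ has the form~$0^j x \eta$ with~$x \neq 0$. Such a
  point is regular for~$\widetilde g$, with linear
  part~$\lambda(g,\eta)$ if~$x = 1$ and with trivial linear part
  otherwise. This proves the second part.

  The proportions in the third part are the measures of an increasing
  sequence of sets whose union is the set of regular points of~$g$.
  This union has measure~$1$. For the last part, we use the empty
  prefix.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded cohomology and stable commutator length}\label{sec:degreetwo}

We average along two kinds of cocycles. The linear part extends
classes from~$H$ to~$G$, and the sections on deep levels show that in
degree~$2$ there are no other extensions.

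\subsection{Extension via averaging}

Let a group~$\Gamma$ act on a probability space~$(\Omega,\nu)$,
preserving the measure. A \emph{finite cocycle} with values in a
group~$K$ is a family of almost everywhere defined measurable maps
$\sigma(g,\cdot) \colon \Omega \to K$, each with finite image, such
that $\sigma(gh,\xi) = \sigma(g,h\xi) \cdot \sigma(h,\xi)$ holds
almost everywhere for all~$g,h \in \Gamma$. We define
$\sigma_* \colon C_k(\Gamma) \to C_k(K)$ by
\[ \sigma_*(g_1,\dots,g_k) :=
   \int_\Omega \bigl( \sigma(g_1, g_2 \cdots g_k \xi), \dots,
   \sigma(g_{k-1}, g_k\xi), \sigma(g_k,\xi) \bigr) \, d\nu(\xi). \]
The right-hand side is a finite convex combination of basis elements.

\begin{lemma}[averaging]\label{lem:average}
  The map~$\sigma_*$ is a chain map of norm at most~$1$. Its
  dual~$\sigma^*$ thus induces maps $H^k_b(K) \to H^k_b(\Gamma)$ that
  do not increase the semi-norm.
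\end{lemma}

\begin{proof}
  The norm estimate holds because $\nu$ is a probability measure. We
  check that $\sigma_*$ commutes with all face maps. For the face that
  omits~$g_1$, this is immediate. For the faces that multiply adjacent
  entries, it is the cocycle identity. For the face that omits~$g_k$,
  it follows from the measure-preserving
  substitution~$\xi \mapsto g_k\xi$.
\end{proof}

\begin{prop}[existence of extensions]\label{prop:extend}
  In the situation of Definition~\ref{def:G}, the chain map
  $\lambda_* \colon C_*(G) \to C_*(H)$ is the identity on~$C_*(H)$.
  Moreover:
  \begin{enumerate}
  \item For all~$k \in \N$, the map
    $\lambda^* \colon H^k_b(H) \to H^k_b(G)$ is an isometric right
    inverse of the restriction.
  \item For every quasimorphism~$f$ on~$H$, the function
    \[ \lambda^* f \colon g \mapsto
       \int_{X^\N} f\bigl(\lambda(g,\xi)\bigr) \, d\mu(\xi) \]
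    is a quasimorphism on~$G$ that extends~$f$, and
    $D(\lambda^* f) \leq D(f)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:chain}, the linear part is a finite cocycle and
  $\lambda_*$ is the identity on~$C_*(H)$. So $\lambda^*$ is a right
  inverse of the restriction. Neither of these two maps increases the
  semi-norm, and hence $\lambda^*$ is isometric. The second part
  follows from $\delta\lambda^* f = \lambda^*\delta f$.
\end{proof}

\subsection{Uniqueness via self-similarity}

For~$j \in \N$, we equip~$X^j$ with the uniform measure. By
Equation~\eqref{eq:sections}, the map $\sigma_j(g,v) := g|_v$ is a
finite cocycle of~$G$ with values in~$G$. On $2$-cochains, it induces
\[ \sigma_j^* z\,(g,h)
   = \frac1{d^j} \sum_{v \in X^j} z\bigl(g|_{h(v)}, h|_v\bigr). \]
We also use the diagonal homomorphism
\[ \Delta_j \colon G \to G, \qquad
   g \mapsto \prod_{v \in X^j} \iota_v(g). \]

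\begin{lemma}[renormalisation]\label{lem:renorm}
  In the situation of Definition~\ref{def:G}, let $c \in H^2_b(G)$ and
  $j \in \N$. Then
  \[ c = \sigma_j^* \Delta_j^* c
     \quad\text{and}\quad
     (\Delta_j^* c)|_E = c|_E = \pi^*(c|_H). \]
\end{lemma}

\begin{proof}
  By Equation~\eqref{eq:conj}, the homomorphisms
  $\iota_v \colon G \to G$ with~$v \in X^j$ are conjugate
  under~$W_j \leq G$. Hence, $c_j := \iota_v^* c$ does not depend
  on~$v$. By Lemma~\ref{lem:wreath}, the group~$\St(j)$ is the direct
  product of the groups~$\iota_v(G)$, with projections
  $\pr_v \colon g \mapsto g|_v$. Proposition~\ref{prop:standard}.3
  gives
  \[ c|_{\St(j)} = \sum_{v \in X^j} \pr_v^* c_j. \]
  Pulling back along~$\Delta_j$ yields $\Delta_j^* c = d^j \cdot c_j$.
  As $\St(j)$ acts trivially on~$X^j$, we obtain
  \[ (\sigma_j^* \Delta_j^* c)|_{\St(j)}
     = \frac1{d^j} \sum_{v \in X^j} \pr_v^* (d^j \cdot c_j)
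     = c|_{\St(j)}. \]
  The subgroup~$\St(j)$ has finite index, so the first equation
  follows.

  The map $\pi^* \colon H^2_b(H) \to H^2_b(E)$ is an isomorphism
  (Proposition~\ref{prop:standard}.2), and its inverse is the
  restriction to~$H$. Hence, $c|_E = \pi^*(c|_H)$. Because $E$ is
  self-similar, $\sigma_j$ restricts to a cocycle~$\tau_j$ of~$E$ with
  values in~$E$. The invariance of~$\pi$ under sections implies that
  $\tau_j^* \circ \pi^* = \pi^*$. Therefore, $\tau_j^*$ is the
  identity on~$H^2_b(E)$. Restricting the first equation to~$E$, we
  conclude that
  \[ c|_E = \tau_j^*\bigl((\Delta_j^* c)|_E\bigr) = (\Delta_j^* c)|_E.
     \qedhere \]
\end{proof}

\begin{thm}[uniqueness of extensions]\label{thm:unique}
  In the situation of Definition~\ref{def:G}, the restriction
  $H^2_b(G) \to H^2_b(H)$ is injective.
\end{thm}

\begin{proof}
  Let $c \in H^2_b(G)$ with $c|_H = 0$. We choose a bounded
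  cocycle~$z$ representing~$c$ and put $C := \|z\|_\infty$. We will
  find uniformly bounded representatives of~$c$ that converge
  pointwise to~$0$.

  Let $j \in \N$. By Lemma~\ref{lem:renorm}, there is a bounded
  function $b_j \colon E \to \R$ such that $\Delta_j^* z = \delta b_j$
  on~$E \times E$. Inequality~\eqref{eq:primitive} shows that
  $\|b_j\|_\infty \leq C$. We extend~$b_j$ by zero to~$G$ and set
  \[ y_j := \Delta_j^* z - \delta b_j. \]
  This cocycle represents~$\Delta_j^* c$, vanishes on~$E \times E$,
  and satisfies $\|y_j\|_\infty \leq 4C$.

  For~$g \in G$, let $\varepsilon_j(g)$ be the proportion of
  words~$v \in X^j$ with $g|_v \notin E$. For all~$g,h \in G$, we then
  have
  \[ \bigl|\sigma_j^* y_j\,(g,h)\bigr|
     \leq 4C \cdot \bigl(\varepsilon_j(g) + \varepsilon_j(h)\bigr). \]
  Thus, $\sigma_j^* y_j \to 0$ pointwise, by Lemma~\ref{lem:chain}.3.

  On the other hand, $\sigma_j^* y_j$ represents~$c$, again by
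  Lemma~\ref{lem:renorm}. So there are bounded functions
  $f_j \colon G \to \R$ with
  \[ z - \sigma_j^* y_j = \delta f_j. \]
  Inequality~\eqref{eq:primitive} gives $\|f_j\|_\infty \leq 5C$. As
  $G$ is countable, a subsequence of~$(f_j)_{j \in \N}$ converges
  pointwise to a bounded function~$f$. In the limit, $z = \delta f$,
  and hence~$c = 0$.
\end{proof}

\subsection{Stable commutator length via linear parts}\label{subsec:scl}

For~$g \in G$, the chain
\[ \lambda_*(g) = \sum_{h \in H}
   \mu\bigl(\{\xi \mid \lambda(g,\xi) = h\}\bigr) \cdot h \in C_1(H) \]
records the distribution of the linear part of~$g$. It determines the
filling norm of~$g$ up to a bounded error:

\begin{thm}[stable commutator length]\label{thm:scl}
  In the situation of Definition~\ref{def:G}, every~$g \in G$
  satisfies
  \[ \|\lambda_*(g)\|_H \leq \|g\|_G \leq \|\lambda_*(g)\|_H + 2. \]
  Consequently,
  \[ \scl_G(g) = \lim_{j \to \infty} \frac{\|\lambda_*(g^j)\|_H}{4j}, \]
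  and $\scl_G(h) = \scl_H(h)$ for all~$h \in H$.
\end{thm}

\begin{proof}
  The first inequality holds because $\lambda_*$ is a chain map of
  norm at most~$1$.

  For the second one, let $f$ be a quasimorphism on~$G$
  with~$D(f) \leq 1$. By Proposition~\ref{prop:extend}, the function
  $u := f - \lambda^*(f|_H)$ has defect at most~$2$ and vanishes
  on~$H$. Theorem~\ref{thm:unique} shows that $[\delta u] = 0$
  in~$H^2_b(G)$, which means that $u$ is the sum of a bounded function
  and a homomorphism. As $G$ is perfect, $u$ is bounded, and
  Inequality~\eqref{eq:primitive} gives $\|u\|_\infty \leq 2$. Hence,
  \[ f(g) \leq f|_H\bigl(\lambda_*(g)\bigr) + 2
     \leq \|\lambda_*(g)\|_H + 2. \]
  By Equation~\eqref{eq:fill}, the supremum of the left-hand side over
  all such~$f$ is~$\|g\|_G$.

  The remaining assertions follow from Proposition~\ref{prop:bavard}
  and the fact that $\lambda_*(h^j) = h^j$ for~$h \in H$.
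\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
  We choose~$E$ as in Proposition~\ref{prop:affine} and $G$ as in
  Definition~\ref{def:G}. The structural properties of~$G$ are
  provided by Proposition~\ref{prop:branch}. The first part of the
  theorem is Proposition~\ref{prop:extend}.1, and the third part is
  contained in Theorem~\ref{thm:scl}.

  In degree~$2$, the restriction is injective
  (Theorem~\ref{thm:unique}) and has an isometric right inverse, so it
  is an isometric isomorphism. Because $Q^h(G)$ embeds
  into~$H^2_b(G)$, the restriction $Q^h(G) \to Q^h(H)$ is injective as
  well. It is surjective because each~$\psi \in Q^h(H)$ is the
  restriction of the homogenisation of~$\lambda^*\psi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher degrees}\label{sec:higher}

The group~$G$ contains all finite direct powers of~$H$. We use these
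subgroups to detect cup products of extended classes. The idea of
testing products of bounded classes against $\ell^1$-homology is taken
from work of L\"oh~\cite{Loeh}; we need it in the following form.

\begin{lemma}[slant product]\label{lem:slant}
  Let $K_1$ and $K_2$ be groups and let $\alpha \in H^{\ell^1}_2(K_2)$.
  Then there are linear maps
  $H^{k+2}_b(K_1 \times K_2) \to H^k_b(K_1)$, $c \mapsto c/\alpha$,
  such that for bounded classes~$\beta_i$ on~$K_i$ of total
  degree~$k+2$ we have
  \[ (\pr_1^*\beta_1 \cup \pr_2^*\beta_2)/\alpha =
     \begin{cases}
       \langle \beta_2,\alpha\rangle \cdot \beta_1
       & \text{if $\deg\beta_2 = 2$,}\\
       0 & \text{otherwise.}
     \end{cases} \]
\end{lemma}

\begin{proof}
  We may work with normalised bar complexes, because the standard
  normalisation homotopies are bounded in each degree. Let $a$ be an
  $\ell^1$-cycle representing~$\alpha$. The Eilenberg--Zilber shuffle
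  map~$\nabla$ is a chain map that is bounded in each degree.
  Therefore, $(z/a)(s) := z(\nabla(s \otimes a))$ defines a map on
  bounded cochains, and this map commutes with the coboundary because
  $\partial a = 0$. The stated formula holds since, on normalised
  complexes, the Alexander--Whitney map is a left inverse of~$\nabla$.
\end{proof}

\begin{prop}[cup products]\label{prop:cup}
  In the situation of Definition~\ref{def:G}, let $\beta \in H^2_b(H)$
  be non-zero, let $k \in \{2,3\}$, and let $m \in \N$. Then the map
  \[ H^k_b(H) \to H^{k+2m}_b(G), \qquad
     \gamma \mapsto \lambda^*\gamma \cup (\lambda^*\beta)^m \]
  is injective.
\end{prop}

\begin{proof}
  We choose $\alpha \in H^{\ell^1}_2(H)$ with
  $\langle\beta,\alpha\rangle = 1$ (Proposition~\ref{prop:standard}.4)
  and distinct words $v_0,\dots,v_m$ of a common length~$j$. We
  view~$H^{m+1}$ as a subgroup of~$G$ via
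  $(h_0,\dots,h_m) \mapsto \prod_i \iota_{v_i}(h_i)$. Such an element
  preserves each cylinder~$v_iX^\N$. Its linear part equals~$h_i$ on
  this cylinder and is trivial outside of the $m+1$ cylinders. Hence,
  every bounded class~$\eta$ on~$H$ of positive degree satisfies
  \[ (\lambda^*\eta)|_{H^{m+1}} = \frac1{d^j} \sum_{i=0}^m \pr_i^*\eta. \]
  Suppose that $\lambda^*\gamma \cup (\lambda^*\beta)^m = 0$.
  Restricting to~$H^{m+1}$, we obtain
  \[ \Bigl(\sum_{i=0}^m \pr_i^*\gamma\Bigr) \cup
     \Bigl(\sum_{i=0}^m \pr_i^*\beta\Bigr)^m = 0. \]
  We expand this product and take the slant product with~$\alpha$ in
  each of the factors $m, m-1, \dots, 1$. Reordering causes no signs,
  as $\beta$ has even degree. By Lemma~\ref{lem:slant}, a monomial can
  only contribute if it has degree~$2$ in each of these $m$~factors.
  Such a monomial places exactly one of its $m+1$ classes in each
  factor of~$H^{m+1}$.

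  If $k = 3$, then $\gamma$ has to be placed in the factor~$0$. We
  find $m! \cdot \gamma = 0$. If $k = 2$, then $\gamma$ may be placed
  in any factor, and we find
  \[ m! \cdot \bigl(\gamma + m \cdot \langle\gamma,\alpha\rangle
     \cdot \beta\bigr) = 0. \]
  Evaluating on~$\alpha$ gives
  $(m+1) \cdot \langle\gamma,\alpha\rangle = 0$. So $\gamma = 0$ in
  both cases.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

We now specialise~$H$ to a virtually free group, to products of
symplectic groups, and to the trivial group.

\subsection{A free product of finite groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $H := \Alt(5) * \Alt(5)$. This group is finitely generated and
  perfect. The kernel of the canonical map to $\Alt(5) \times \Alt(5)$
  is a finitely generated free group and hence embeds
  into~$\SL_2(\Z)$. The induced representation embeds~$H$ into
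  some~$\GL_n(\Z)$. Let $G$ be the group constructed from~$H$ in the
  proof of Theorem~\ref{thm:embed}.

  The group~$H$ is a non-elementary hyperbolic group. For every such
  group, the space of homogeneous quasimorphisms and the second
  bounded cohomology are infinite-dimensional~\cite{EF}, and so is the
  third bounded cohomology~\cite{FPS}. Thus, the first part follows
  from Theorem~\ref{thm:embed}.2. Every integer at least~$2$ has the
  form $2 + 2m$ or~$3 + 2m$, so the third part follows from
  Proposition~\ref{prop:cup}.

  If $a$ and $b$ are non-trivial elements of finite orders $r$ and~$s$
  in different factors of a free product, then $ab$ has stable
  commutator length
  $\frac12(1 - \frac1r - \frac1s)$~\cite[Theorem~2.93]{Calegari}. We
  choose such elements in~$H$ with $r = 2$ and~$s = 3$. By
  Theorem~\ref{thm:embed}.3,
  \[ \scl_G(ab) = \scl_H(ab) = \frac1{12}. \qedhere \]
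\end{proof}

\subsection{Symplectic groups}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
  The group~$\Sp_6(\Z)$ is finitely generated and perfect. It is a
  lattice in a simple Lie group of Hermitian type and of real rank at
  least~$2$, and such lattices have one-dimensional second bounded
  cohomology~\cite{BurgerMonod,MonodShalom}. By
  Proposition~\ref{prop:standard}.3, the group $H := \Sp_6(\Z)^r$
  satisfies $\dim H^2_b(H) = r$; for~$r = 0$, we take the trivial
  subgroup of~$\GL_1(\Q)$. Theorem~\ref{thm:embed}.2 now gives the
  claim.
\end{proof}

\subsection{A Grothendieck pair}

\begin{proof}[Proof of Corollary~\ref{cor:profinite}]
  Let $G \leq \Aut(X^*)$ be the group from the proof of
  Theorem~\ref{thm:main}. Over the same alphabet, the trivial groups
  $E_0 = H_0 = 1$ also satisfy Setup~\ref{setup}. The associated
  branch group is $G_0 = \langle A, \widetilde A\rangle \leq G$, a
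  group of the type introduced by Neumann~\cite{Neumann}. It is a
  regular branch automaton group (Proposition~\ref{prop:branch}), and
  $H^2_b(G_0) = 0$ (Theorem~\ref{thm:unique}).

  By Lemma~\ref{lem:wreath}, the level stabilisers are cofinal among
  the normal subgroups of finite index, both in~$G_0$ and in~$G$. Both
  groups induce the permutation group~$W_j$ on~$X^j$. Hence, the
  inclusion identifies both profinite completions
  with~$\varprojlim_j W_j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
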